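# Switching reconstruction of oriented graphs: counterexamples of every order divisible by four, and finiteness for tournaments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bondy and Mercier asked whether some oriented graph on more than eight vertices is not determined by its switching deck. We construct such graphs, connected and of maximum degree at most 10, for every order divisible by four. No other order is possible. In contrast, we prove that every tournament on at least 160 vertices is determined by its switching deck.

## 1. Introduction

An *oriented graph* is a digraph without loops, parallel arcs or 2-cycles. Degrees and distances refer to its underlying undirected graph. *Switching* $D$ at a vertex $v$ reverses all arcs at $v$ and gives an oriented graph $D_v$. Switching at every vertex of a set $W$ reverses the arcs with exactly one end in $W$ and gives $D_W$.

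The *deck* of $D$ is the multiset of isomorphism classes of its *cards* $D_v$. We call $D$ *reconstructible* if every oriented graph with the same deck is isomorphic to $D$.

### Previous results

Bondy and Mercier [2] introduced this directed version of Stanley's vertex-switching problem [11]. They showed that oriented graphs of order $n\not\equiv0\pmod4$ are reconstructible, and they found non-reconstructible ones of orders 4 and 8. They asked:

> Is there a non-reconstructible oriented graph on more than eight vertices?

McKay and Schweitzer [10] found by computer that there are 5559 non-reconstructible oriented graphs of order 8. They also proved that there are exactly 44 of maximum degree at most 2. To my knowledge, no example of order greater than 8 was known.

Tan [12] developed a general framework for switching problems. As described in [4], it yields reconstructibility when the relevant symmetry group has order less than $2^{n/2-2}$. Such a bound does not settle the case of tournaments, which can have $3^{(n-1)/2}$ automorphisms.

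### New results

**Theorem A.** For every positive integer $n$ divisible by 4, there are two non-isomorphic connected oriented graphs of order $n$ and maximum degree at most 10 with the same deck.

This answers the question of Bondy and Mercier. Together with their theorem, it shows that non-reconstructible oriented graphs of order $n$ exist if and only if $4\mid n$.

The closest directed analogue of Stanley's problem is the case of tournaments. Here the answer is the opposite.

**Theorem B.** Every tournament on at least 160 vertices is reconstructible. In particular, only finitely many tournaments are non-reconstructible.

Some lower bound on the order is needed, since the transitive and the strong tournament of order 4 have the same deck. I do not claim that 160 is optimal. Neither proof uses a computer.

### Method

Cavaleri, Donno and Spessato [4] study the analogous problem for signed graphs. Their main tool, which goes back to Krasikov [9], is the *switch partner*. If $X\not\cong Y$ have the same deck, then every vertex $v$ has a partner $w$ with $X_{\{v,w\}}\cong Y$. The partner must undo the effect of $v$ on every invariant determined by the deck. They combine this with balance, that is, with products of signs along paths. They also filter linear relations between decks by a reconstructible count [4, §4.1].

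The construction for Theorem A can be described in these terms. It has a perfect matching of switch partners, and each pair changes only one product of signs along a path. The resulting movable twist resembles the construction of Cai, Fürer and Immerman [3].

For Theorem B we apply an argument resembling the partner principle and the filtering to counts of local configurations. This forces more symmetry than a large tournament can have.

## 2. Proof of Theorem A

Write $n=4m+4$ with $m\ge0$. The vertex set consists of disjoint layers $V_0,\dots,V_{m+1}$. The end layers $V_0$ and $V_{m+1}$ have two vertices each, and
$$V_i=\{(i,a,b):a,b\in\{\pm1\}\}\qquad(1\le i\le m).$$
For $v=(i,a,b)$ put $a(v)=a$ and $b(v)=b$. Put $b(v)=1$ on $V_0$ and $a(v)=1$ on $V_{m+1}$. Split each inner layer into
$$P_i=\{(i,a,b):ab=1\},\qquad Q_i=\{(i,a,b):ab=-1\}.$$
We call the two-element sets $V_0,P_1,Q_1,\dots,P_m,Q_m,V_{m+1}$ the *pairs*. They partition the vertex set.

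For $\varepsilon=(\varepsilon_0,\dots,\varepsilon_m)\in\{\pm1\}^{m+1}$, let $D(\varepsilon)$ have exactly the following arcs.

1. One arc, in a fixed direction, joins the two vertices of $V_0$.
2. For $1\le i\le m$, all four arcs from $P_i$ to $Q_i$ are present.
3. For $0\le i\le m$, $u\in V_i$ and $v\in V_{i+1}$, we have $u\to v$ if $\varepsilon_i\,b(u)\,a(v)=1$, and $v\to u$ otherwise.

This is a connected oriented graph of maximum degree at most $4+2+4=10$. Put
$$X=D(1,1,\dots,1),\qquad Y=D(-1,1,\dots,1).$$

**Step 1: $X\not\cong Y$.** If $m\ge1$, the vertices of $V_{m+1}$ have degree 4, those of $V_0$ have degree 5, and all others have degree at least 6. If $m=0$, the first two degrees are 2 and 3. In both cases $V_{m+1}$ is the set of vertices of minimum degree.

The layer $V_i$ consists of the vertices at distance $m+1-i$ from $V_{m+1}$. The set $P_i$ consists of the tails of the arcs inside $V_i$. Hence an isomorphism $X\to Y$ would preserve every $V_i$ and every $P_i$.

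Consider a path $v_0v_1\cdots v_{m+1}$ with $v_0\in V_0$, $v_{m+1}\in V_{m+1}$, and $v_i\in P_i$ for $1\le i\le m$. If it has $k$ backward arcs in $D(\varepsilon)$, then
$$(-1)^k=\prod_{i=0}^m\varepsilon_i\,b(v_i)\,a(v_{i+1})=\prod_{i=0}^m\varepsilon_i\cdot\prod_{i=1}^m a(v_i)b(v_i)=\prod_{i=0}^m\varepsilon_i .$$
Thus $k$ is even for every such path in $X$ and odd for every such path in $Y$. So there is no isomorphism.

**Step 2: if $\prod_i\varepsilon_i=-1$, there is an isomorphism $D(\varepsilon)\to Y$ preserving every pair.** Fix $1\le i\le m$. Map $(i,a,b)$ to $(i,-a,-b)$ and fix all other layers pointwise. This map preserves every pair. It is an isomorphism from $D(\varepsilon)$ to the graph obtained by negating both $\varepsilon_{i-1}$ and $\varepsilon_i$. Such moves connect any two sign vectors with the same product.

**Step 3: every pair consists of switch partners.** Define an involution on the pairs by
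$$P_i^*=Q_i,\quad Q_i^*=P_i,\quad V_0^*=V_0,\quad V_{m+1}^*=V_{m+1}.$$
We claim that for every pair $W$ there is an isomorphism $\psi_W:X_W\to Y$ with $\psi_W(W)=W^*$.

Switching at $V_0$ negates $\varepsilon_0$, and switching at $V_{m+1}$ negates $\varepsilon_m$. For these pairs the claim follows from Step 2.

Now let $W$ be $P_i$ or $Q_i$. Let $\sigma$ equal $-1$ on $W$ and $1$ on $V_i\setminus W$. Then $\sigma(i,a,b)=\eta ab$ for a constant $\eta\in\{\pm1\}$. Define
$$\varphi(i,a,b)=(i,\eta b,-\eta a),$$
and let $\varphi$ fix all other layers pointwise. This bijection exchanges $P_i$ and $Q_i$. For $v\in V_i$ it satisfies
$$a(\varphi v)=\sigma(v)a(v),\qquad b(\varphi v)=-\sigma(v)b(v).$$
The arcs of $X_W$ meeting $V_i$ are as follows.

- Inside $V_i$ they go from $Q_i$ to $P_i$, so their images go from $P_i$ to $Q_i$.
- For $u\in V_{i-1}$ and $v\in V_i$, we have $u\to v$ exactly when $b(u)\sigma(v)a(v)=1$, that is, when $b(u)a(\varphi v)=1$.
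- For $v\in V_i$ and $w\in V_{i+1}$, we have $v\to w$ exactly when $\sigma(v)b(v)a(w)=1$, that is, when $-b(\varphi v)a(w)=1$.

So $\varphi$ is an isomorphism from $X_W$ to the graph $D(\varepsilon)$ in which only $\varepsilon_i$ is negative. Composing with the isomorphism of Step 2 proves the claim.

**Step 4: the decks agree.** For a pair $W=\{v,w\}$ we have
$$X_v=(X_W)_w\cong Y_{\psi_W(w)},\qquad X_w=(X_W)_v\cong Y_{\psi_W(v)}.$$
Thus the two cards of $X$ at $W$ are the two cards of $Y$ at $W^*$. Since $W\mapsto W^*$ permutes the pairs, $X$ and $Y$ have the same deck. ∎

## 3. Automorphism groups of tournaments

Theorem B needs a bound on automorphism groups, which we prove first. A tournament has no automorphism of order 2, so its automorphism group has odd order. We use two published results.

- **Dixon [5].** A tournament of order $k\ge1$ has at most $3^{(k-1)/2}$ automorphisms. Every permutation group of odd order preserves some tournament, so the same bound holds for all such groups of degree $k$.
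- **Feit–Thompson [8].** Groups of odd order are solvable. Hence a primitive permutation group of odd order and degree $d>1$ has $d=p^k$ for an odd prime $p$. It is a subgroup of $\mathrm{AGL}_k(p)$ whose point stabilizer is irreducible in $\mathrm{GL}_k(p)$ (see [6, Ch. 4]).

A vertex set $B$ is a *module* if every vertex outside $B$ either dominates all of $B$ or is dominated by all of $B$. An automorphism of the tournament induced on a module extends by the identity to the whole tournament. A *$p$-cycle* is a permutation with one cycle of length $p$ that fixes all other points. Put
$$\mathcal P=\{3,5,7,11,13,17\},\qquad c=3^{5/18}=1.3568\ldots$$
What matters later is that $c<\sqrt2$.

**Lemma 1.** Let $K$ be the group of all colour-preserving automorphisms of a vertex-coloured tournament of order $s$. If $K$ contains no $p$-cycle with $p\in\mathcal P$, then $|K|\le c^s$.

*Proof.* In each nontrivial orbit of $K$, choose a system of blocks that are minimal among blocks of size greater than 1. A block may be the whole orbit. Let $\mathcal B$ be the set of all chosen blocks.

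The group $K^B$ induced on $B\in\mathcal B$ by its setwise stabilizer is primitive, so $|B|$ is an odd prime power. Also $|B|\ne9$, since subgroups of odd order of $\mathrm{GL}_2(3)$ are 3-groups and hence reducible. Call $B$ *small* if $|B|\in\mathcal P$, and *large* otherwise. Large blocks have size at least 19.

*Large blocks.* We claim that a large block $B$ of size $d=p^k$ satisfies
$$\sqrt3\,|K^B|\le c^d.\tag{1}$$

- If $d$ is prime, then $|K^B|\le\binom d2$. We have $\sqrt3\binom{19}2<297<c^{19}$. For $d\ge19$, increasing $d$ by one multiplies $\binom d2$ by at most $10/9<c$.
- If $d=25$ or $49$, the odd part of $|\mathrm{AGL}_2(p)|$ is 375 or 3087, respectively. These suffice, since $c^{25}>2000$ and $c^{49}>10^6$.
- If $d=27$, the point stabilizer has order dividing $3^3\cdot13$. Being irreducible, it has no nontrivial normal 3-subgroup. So it has a normal subgroup of order 13, whose normalizer in $\mathrm{GL}_3(3)$ has order 78. Hence $|K^B|\le27\cdot39=1053$, while $c^{27}>3700$.
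- In all remaining cases $d\ge81$. With $\lambda=\log_3d\ge4$ we have $|K^B|\le d^{k+1}\le3^{\lambda(\lambda+1)}$, and $\lambda(\lambda+1)+\frac12\le\frac5{18}3^\lambda$.

This proves (1).

*Small blocks.* Let $L$ be the kernel of the action of $K$ on $\mathcal B$. Let $M$ be the subgroup of $L$ fixing all large blocks pointwise. Since $M$ is normal in $K$, it acts on each small block transitively or trivially. Call the block *active* in the first case.

Call two active blocks *equivalent* if they have the same size and $M$ acts on them with the same kernel. The group $K$ preserves this equivalence relation.

If $B$ and $C$ are inequivalent active blocks, then $M$ is transitive on $B\times C$. When their sizes differ, this holds because the sizes are coprime. Otherwise the kernel on one block acts nontrivially on the other. It then acts transitively there, because it is normal in $M$ and the block has prime size.

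Suppose an active block $B$ is alone in its class. Then $M$ is transitive on $B\times C$ for every other active block $C$, and $M$ fixes every vertex outside the active blocks. Hence $B$ is a module. The group induced by $M$ on $B$ contains a $|B|$-cycle, which extends by the identity to an element of $K$. This contradicts the hypothesis. So every class contains at least two blocks.

*Counting.* An element of $M$ is determined by its action on one block from each class. Therefore
$$|L|\le\prod_{B\text{ large}}|K^B|\cdot\prod_{\text{classes}}\binom p2,$$
where $p$ denotes the block size in the class.

Form $\mathcal B^*$ from $\mathcal B$ by merging each class of exactly two blocks into one point. Since $K/L$ has odd order, it still acts faithfully on $\mathcal B^*$. Dixon's bound gives $|K/L|\le3^{|\mathcal B^*|/2}$. So $|K|$ is at most a product of the following factors.

| Object | Number of vertices | Factor |
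|---|---|---|
| Large block $B$ | $d$ | $\sqrt3\,\lvert K^B\rvert$ |
| Inactive small block | $p$ | $\sqrt3$ |
| Class of two blocks | $2p$ | $\sqrt3\binom p2$ |
| Class of $j\ge3$ blocks | $jp$ | $3^{j/2}\binom p2$ |

It remains to check that each factor is at most $c$ raised to the number of vertices. The first row is (1), and the second is clear.

For the third row, $3\sqrt3<c^6$ and $10\sqrt3<21<c^{10}$. For $p\ge5$, increasing $p$ by one multiplies $\binom p2$ by at most $3/2<c^2$.

For the last row with $p=3$, we need $j/2+1\le5j/6$, which holds for $j\ge3$. For $p\ge5$, the third row and $c^p>3$ give
$$3^{j/2}\tbinom p2\le3^{(j-1)/2}c^{2p}\le3^{j-2}c^{2p}\le c^{jp}.\qquad∎$$

## 4. Proof of Theorem B

Suppose that $T$ is a non-reconstructible tournament on a set $V$ of size $n\ge160$.

### 4.1. Translation to the cube

Let $S$ be the skew-symmetric matrix with $S_{uv}=1$ when $u\to v$. For $z\in\{\pm1\}^V$, put $\Delta_z=\operatorname{diag}(z)$, and let $T^z$ be the tournament with matrix $\Delta_zS\Delta_z$. These tournaments form the *switching class* of $T$.

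Let $G$ be the group of signed permutation matrices commuting with $S$ (compare [1]). It acts on the cube $\{\pm1\}^V$ by graph automorphisms, and
$$T^x\cong T^y\iff y\in Gx.$$
Indeed, a permutation matrix $P$ is an isomorphism $T^x\to T^y$ exactly when $\Delta_yP\Delta_x\in G$. The matrices $\Delta_yP\Delta_x$ are precisely the signed permutation matrices taking $x$ to $y$.

A tournament sharing a card with $T$ is isomorphic to a member of its switching class. So there are $x,y$ in different $G$-orbits such that $T^x$ and $T^y$ have the same deck. From now on we use only this property. It persists when $T$ is replaced by another member of its switching class, which conjugates $G$ by a diagonal sign matrix.

Put
$$\Omega=Gx\cup Gy,\qquad f=\frac{\mathbf 1_{Gx}}{|Gx|}-\frac{\mathbf 1_{Gy}}{|Gy|}.$$
Thus $f$ is $G$-invariant and has support $\Omega$. Let $A$ be the adjacency operator of the cube. The next lemma uses Stanley's Fourier argument [11].

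**Lemma 2.**

(a) $Af=0$.

(b) If a $G$-invariant function on the cube is a sum of functions each depending on fewer than $n/2$ coordinates, then it is constant on $\Omega$.

(c) There is a set $W\subseteq V$ such that every sign pattern on $W$ extends to a point of $\Omega$, and so does every sign pattern on $V\setminus W$.

*Proof.* (a) For a $G$-orbit $O$, the inner product $\langle Af,\mathbf 1_O\rangle=\langle f,A\mathbf 1_O\rangle$ is the number of neighbours of $x$ in $O$ minus the number of neighbours of $y$ in $O$. It vanishes because the decks agree. Since $Af$ is $G$-invariant, $Af=0$.

(b) The monomials $z^I=\prod_{v\in I}z_v$ form an orthogonal eigenbasis of $A$, with eigenvalues $n-2|I|$. Hence
$$f=\sum_{|I|=n/2}\hat f(I)\,z^I .$$
A function $h$ as in (b) involves only monomials of smaller degree. So $0=\langle f,h\rangle=h(x)-h(y)$.

(c) Choose $W$ with $\hat f(W)\ne0$. Fixing the coordinates in $W$ and averaging $f$ over the others gives $\pm\hat f(W)$. Fixing the coordinates outside $W$ and averaging $z^Wf$ over the others gives $\hat f(W)$. So $f$ does not vanish identically on any of these subcubes. ∎

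### 4.2. Cells

Let $e_v$, $v\in V$, be the standard basis of $\mathbb R^V$. Call $B\subseteq V$ a *cell* if $|B|\in\mathcal P$ and some $g\in G$ fixes $e_v$ for all $v\notin B$ and permutes the lines $\mathbb Re_v$, $v\in B$, in a single cycle. We call $g$ a *witness* for $B$. Switching $T$ does not change the cells, and $G$ permutes them.

A witness $g$ fixes the column $Se_v$ for every $v\notin B$. Its fixed space in $\mathbb R^B$ has dimension at most one. Consequently:

$$\text{the columns }Se_v,\ v\notin B,\text{ have the same restriction to }B\text{ up to sign.}\tag{2}$$

**Lemma 3.** Distinct cells are disjoint.

*Proof.* Suppose distinct cells $B$ and $C$ meet. If $B\subsetneq C$, some power of a witness for $C$ takes one vertex of $B$ to another. This power is transitive on $C$, because $|C|$ is prime. So it takes $B$ to a different cell of the same size that meets $B$. We may therefore assume that neither of $B,C$ contains the other.

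Choose $v\notin B\cup C$ and switch so that $v$ dominates all other vertices. By (2), $B$ and $C$ are now modules. A witness for $B$ fixes $Se_v$, so it is an unsigned cycle on $B$. Hence $T[B]$ is regular, and thus strongly connected.

Take $u\in C\setminus B$. Suppose that $u$ dominates $B$; the other case is symmetric. Each vertex of $B\setminus C$ is dominated by $u$, and hence by all of $C$. So $B\cap C$ dominates $B\setminus C$, contradicting strong connectivity. ∎

Let $r$ be the number of cells and $s$ the number of vertices in no cell. The cells and these $s$ singletons partition $V$ into $r+s$ *parts*, each of odd size.

By (2) and Lemma 3, we can switch so that every cell is a module. By then switching whole parts, we can arrange that one part $B_0$ dominates all the others. We fix this choice of $T$.

Every $g\in G$ permutes the columns of $S$ up to sign, and the columns in (2) are now constant on $B$. It follows that

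$$\text{for each part }B\text{ there is a part }B'\text{ with }g\mathbf 1_B=\pm\mathbf 1_{B'}.\tag{3}$$

Thus, up to one overall sign, $g$ restricts on $B$ to a tournament isomorphism $T[B]\to T[B']$.

Since cells are modules,
$$N=\prod_{B\text{ cell}}\operatorname{Aut}(T[B])$$
is a subgroup of $\operatorname{Aut}(T)\le G$. Let $\omega$ be the number of $N$-orbits in $\Omega$. We bound $\omega$ from both sides.

### 4.3. The upper bound

**Lemma 4.** $\omega\le4n\,3^{r/2}c^s$.

*Proof.* By (3), the $G$-orbit of $\mathbf 1_{B_0}$ has at most $2n$ elements. An element of $G$ fixing $\mathbf 1_{B_0}$ also fixes $S\mathbf 1_{B_0}$, which is a nonzero constant outside $B_0$. Such an element has no negative entries, so it lies in $\operatorname{Aut}(T)$. Hence $|G|\le2n|\operatorname{Aut}(T)|$.

Let $K\le\operatorname{Aut}(T)$ be the subgroup fixing all cells pointwise. Dixon's bound, applied to the action on the set of cells, gives
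$$|\operatorname{Aut}(T)|\le3^{r/2}|N||K|.$$
Colour each of the $s$ vertices outside the cells by its set of out-neighbours in the cells. Then $K$ is the full colour-preserving automorphism group of the tournament on these vertices. It contains no $p$-cycle with $p\in\mathcal P$, since the support of such a cycle would be a cell. By Lemma 1, $|K|\le c^s$.

Finally, $\Omega$ consists of two $G$-orbits, so $\omega\le2|G|/|N|\le4n\,3^{r/2}c^s$. ∎

### 4.4. The lower bound from switch partners

**Lemma 5.** $\displaystyle\omega^2\ge2^s\prod_{B\text{ cell}}(|B|+1)$.

*Proof.* Let $z\in\{\pm1\}^V$. Its *sign* on a part $B$ is the sign of $\sum_{v\in B}z_v$. Its *minority set* in $B$ consists of the vertices where $z$ has the opposite sign. Its *type* on a cell $B$ is the isomorphism class of the pair consisting of $T[B]$ and the minority set.

Let $\tau_B$ be the number of possible types on $B$. The minority set can have any size from $0$ to $(|B|-1)/2$, so
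$$\tau_B\ge(|B|+1)/2.\tag{4}$$
The $N$-orbits on the cube correspond bijectively to choices of a sign on each part and a type on each cell.

*Step 1: many sign vectors occur.* Take $W$ as in Lemma 2(c). Each part has a majority of its vertices in $W$ or in $V\setminus W$. One of these two sets therefore contains a majority of the vertices in at least half of the parts. By Lemma 2(c), the signs on those parts can be prescribed arbitrarily. So at least $2^{(r+s)/2}$ sign vectors occur in $\Omega$.

Fix one such sign vector. With these signs, $f$ becomes a nonzero function
$$F\in\bigotimes_{B\text{ cell}}\mathbb C^{\tau_B}$$
of the type vector $u=(u_B)$. We will show that
$$|\operatorname{supp}F|\ge\prod_B\tau_B^{1/2}.\tag{5}$$
Together with Step 1 and (4), this proves the lemma.

*Step 2: the partner relations.* The number of cells of a given type is $G$-invariant by (3). It is a sum of functions of at most $17<n/2$ coordinates. By Lemma 2(b), all points of $\Omega$ have the same multiset $\mathcal M$ of types. In other words, a switch partner must undo any change in this multiset.

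Call two types *adjacent* if one arises from the other by adding a vertex to the minority set. For distinct types $t,t'$ with the same underlying tournament, define
$$(E_{tt'}F)(u)=\sum_{B:\,u_B=t}F(u\text{ with }u_B\text{ replaced by }t').$$
We claim that $E_{tt'}F=0$ whenever $t$ and $t'$ are adjacent, in either order.

Fix $u$, and let $z$ have type vector $u$ and the fixed signs. We may assume that some term of the sum is nonzero. Then $\mathcal M$ is obtained from the multiset of types of $z$ by replacing one $t$ with $t'$. So a neighbour of $z$ can lie in $\Omega$ only if the coordinate flip turns a cell of type $t$ into one of type $t'$.

Such a flip preserves all signs. Indeed, a flip changes the sign on $B$ only when the minority set has size $(|B|-1)/2$ both before and after it. Moreover, every cell of type $t$ admits the same number $\mu>0$ of flips giving type $t'$. By Lemma 2(a),
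$$0=(Af)(z)=\mu\,(E_{tt'}F)(u).$$
This proves the claim.

*Step 3: invariance under special linear groups.* Fix an isomorphism class $R$ of tournaments occurring on cells, and let $\tau$ be its number of types. The operator $E_{tt'}$ is the sum, over the cells isomorphic to $R$, of the matrix unit $e_{tt'}$ acting on that tensor factor. Hence, for distinct $t,t',t''$,
$$E_{tt'}E_{t't''}-E_{t't''}E_{tt'}=E_{tt''}.$$
Adjacency connects all types on $R$, since each can be reduced to the type with empty minority set. By Step 2, therefore, $E_{tt'}F=0$ for all distinct types $t,t'$ on $R$.

It follows that $\exp(\lambda E_{tt'})F=F$ for every $\lambda\in\mathbb C$. This exponential applies $I+\lambda e_{tt'}$ simultaneously to all factors belonging to $R$. These elementary matrices generate $\mathrm{SL}_\tau(\mathbb C)$. So $F$ is fixed by the simultaneous action of $\mathrm{SL}_\tau(\mathbb C)$ on those factors.

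*Step 4: the support is large.* We use the argument behind the Donoho–Stark uncertainty principle [7]. For each $R$, multiply the unitary $\tau\times\tau$ Fourier matrix by a scalar of modulus one so that its determinant is 1. Let $U$ be the tensor product of these matrices over all cells.

By Step 3, $UF=F$. Every entry of $U$ has modulus $\prod_B\tau_B^{-1/2}$. Hence
$$\max|F|=\max|UF|\le\Bigl(\prod_B\tau_B^{-1/2}\Bigr)\,|\operatorname{supp}F|\,\max|F|.$$
Since $F\ne0$, this gives (5). ∎

### 4.5. Conclusion

Put $\theta=2/c^2=2\cdot3^{-5/9}$, so that $1.086<\theta<1.087$. We have $3\theta^3<4$ and $3\theta^{17}<18$. By convexity, $p+1\ge3\theta^p$ for all $3\le p\le17$.

The cells contain $n-s$ vertices in total. Lemmas 4 and 5 now give
$$16n^2\,3^rc^{2s}\ \ge\ \omega^2\ \ge\ (\theta c^2)^s\,3^r\,\theta^{\,n-s}\ =\ \theta^n\,3^rc^{2s}.$$
Thus $\theta^n\le16n^2$.

However, $\theta^{160}>500{,}000>409{,}600=16\cdot160^2$. Also $\theta^n/n^2$ increases for $n\ge160$, because $\theta>(1+1/160)^2$. This contradiction proves Theorem B. ∎
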